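\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
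\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[Rigidity of the period map for triple covers]{A short proof of the rigidity of the period map\\ for cyclic triple covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_g^{(3)}$ be the moduli space of genus-$g$ curves with an unbranched cyclic triple cover. Zhong proved that, for $g\ge6$ and $h\le g$, the period map is the only nonconstant holomorphic map $R_g^{(3)}\to\mathcal{A}_h$. We give a short proof, valid for $g\ge5$, of this theorem and of the classification of symplectic representations behind it. We show that Dehn twists act by transvections, and we build an equivariant map from the homology of the surface out of their vectors.

The same argument shows that, for $h<2g-2$, every nonconstant holomorphic map $R_g^{(3)}\to\mathcal{A}_h$ is, up to isogeny, the product of the period map with a fixed abelian variety. This proves a conjecture of Zhong up to isogeny. An example shows that the isogeny is needed.
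\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\mathcal{M}_g$ for the moduli space of compact Riemann surfaces of genus $g$, and $\mathcal{A}_h$ for that of principally polarized abelian varieties of dimension $h$. By a theorem of Farb \cite[Theorem~1.1]{Farb}, if $g\ge3$ and $h\le g$, then there is no nonconstant holomorphic map $\mathcal{M}_g\to\mathcal{A}_h$ other than the period map $X\mapsto\Jac(X)$.

Several results of this kind have followed. Serv\'an \cite{Servan} characterized the Prym map of unbranched double covers, and Morris \cite{Morris} classified the holomorphic maps $\mathcal{M}_{g,n}\to\mathcal{A}_h$ for $h\le2g-1$. Zhong \cite{Zhong} studied the finite cover $R_g^{(3)}$ of $\mathcal{M}_g$ that parametrizes pairs $(X,\theta)$ with $0\ne\theta\in H^1(X;\ZZ/3\ZZ)$, together with the map
\[
J^{(3)}\colon R_g^{(3)}\longrightarrow\mathcal{A}_g,\qquad (X,\theta)\longmapsto\Jac(X).
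\]
The space $R_g^{(3)}$ has two orbifold structures, recalled in Section~\ref{sec: setup}, and all our statements apply to both.

The purpose of this paper is to give a short proof of the following theorem, which for $g\ge6$ is the main result of \cite{Zhong}.

\begin{maintheorem}[Theorem~\ref{thm: holomorphic}]\label{thm: A}
Assume $g\ge5$ and $h\le g$. A nonconstant holomorphic map of orbifolds $R_g^{(3)}\to\mathcal{A}_h$ exists only for $h=g$, and it is then equal to $J^{(3)}$.
\end{maintheorem}

The difficulty lies in determining the monodromy of such a map. Let $S$ be a closed oriented surface of genus $g$, and let $\beta\subset S$ be an oriented nonseparating simple closed curve. Intersection with $\beta$ modulo $3$ defines a triple cover $\widetilde S\to S$, with deck group $\langle\sigma\rangle$. The two orbifold fundamental groups of $R_g^{(3)}$ are the stabilizer $\Mod(S,[\beta])$ of $[\beta]\in H_1(S;\ZZ/3\ZZ)$ in the mapping class group $\Mod(S)$, and the centralizer $\Mod(\widetilde S,\sigma)$ of $\sigma$ in $\Mod(\widetilde S)$. The next theorem is again due to Zhong for $g\ge6$ \cite[Theorem~3.1]{Zhong}.

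\begin{maintheorem}[Theorem~\ref{thm: algebraic}]\label{thm: B}
Assume $g\ge5$ and $h\le g$. Let $\rho$ be a homomorphism from $\Mod(S,[\beta])$ or $\Mod(\widetilde S,\sigma)$ to $\Sp_{2h}(\ZZ)$ whose image is not a finite abelian group. Then $h=g$, and some matrix in $\GL_{2g}(\ZZ)$ that preserves the symplectic form up to sign conjugates $\rho$ to the action on $H_1(S;\ZZ)$.
\end{maintheorem}

Like Zhong, we begin by restricting $\rho$ to $\Mod(R)$, where $R$ is $S$ cut along $\beta$. The proof in \cite{Zhong} then classifies all low-dimensional complex representations of $\Mod(R)$. It uses the theorem of Kaufmann--Salter--Zhang--Zhong \cite{KSZZ}, Torelli groups and Johnson kernels of partitioned surfaces, and cup products in the twisted cohomology of mapping class groups. The resulting cases are examined one at a time, with the help of the abelianizations of the two groups. We need none of these ingredients, and we do not reprove that classification. Our proof has three steps.
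\begin{enumerate}
\item A dimension count, together with the braid and chain relations, shows that nonseparating twists in $R$ act by transvections. Their vectors define an equivariant map $\phi\colon H_1(R;\ZZ)\to\ZZ^{2h}$.
\item A transvection determines its vector up to sign, and the cover has odd degree. It follows that $\phi$ is equivariant for the whole stabilizer of the integral class of $\beta$.
\item One relation, applied to one vector, extends $\phi$ equivariantly to $H_1(S;\ZZ)$.
\end{enumerate}
The only result on representations of mapping class groups that we quote is the theorem of Franks--Handel and Korkmaz for dimensions less than twice the genus. Theorem~\ref{thm: A} then follows from the theorem of the fixed part.

The proof works without change for $h<2g-2$. For $g<h<2g-2$, Zhong \cite[Remark~1.1]{Zhong} conjectured that every nonconstant holomorphic map is the product of $J^{(3)}$ and a fixed principally polarized abelian variety. This turns out to be true up to isogeny, but not up to isomorphism.

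\begin{maintheorem}[Theorem~\ref{thm: holomorphic}, Example~\ref{ex: glue}]\label{thm: C}
Assume $g\ge5$ and $h<2g-2$, and let $F\colon R_g^{(3)}\to\mathcal{A}_h$ be a nonconstant holomorphic map of orbifolds. There is an abelian variety $A$ such that $F(X,\theta)$ is isogenous to $\Jac(X)\times A$ for all $(X,\theta)$. For $h=g+1$, there is such a map that is not the product of $J^{(3)}$ and a fixed elliptic curve.
\end{maintheorem}

\begin{remark}
Several ingredients come from earlier work. The generating set in Lemma~\ref{lem: generators} is a variant of that of Dey--Dhanwani--Patil--Rajeevsarathy \cite[Theorem~2]{DDPR}. The relation in step (3), and the idea of using it to constrain $\rho$, are taken from \cite[Lemma~3.6]{Zhong}. The identity in Lemma~\ref{lem: vanishing} was obtained by Brevidelli \cite[Corollary~4.3]{Brev1} for surfaces of genus $k\ge7$ and dimensions at most $4k-4$. Its algebraic consequences are studied in \cite{Brev2}, where the products $N_cN_d$ that we use in Proposition~\ref{prop: transvections} also appear. We prove all of these statements in the form we need. The use of Hodge theory to pass from monodromy to maps is an idea of Hain, recorded in \cite[Section~3]{Farb} and used in \cite[Section~4.3]{Zhong} and \cite{Morris}.
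\end{remark}

\noindent\textbf{Outline.}
Section~\ref{sec: prelim} fixes generators and relations. Steps (1), (2) and (3) occupy Sections~\ref{sec: cut}, \ref{sec: stabilizer} and \ref{sec: finish}, and prove Theorem~\ref{thm: B}. Section~\ref{sec: holomorphic} deduces Theorems~\ref{thm: A} and~\ref{thm: C}.

\section{Symplectic representations of the symmetric mapping class group}\label{sec: algebraic}

Throughout, $g\ge5$ and $G=\Mod(\widetilde S,\sigma)$. The Birman--Hilden theorem \cite{BH} identifies $G/\langle\sigma\rangle$ with $\Mod(S,[\beta])$, so it is enough to study representations of $G$. Through this quotient, $G$ acts on $H=H_1(S;\ZZ)$ and preserves the intersection form $\langle\,,\rangle$. Let $L=\ZZ^{2h}$ with its standard symplectic form $\omega$, and let $V=L\otimes\QQ$.

This section proves the following statement, which contains Theorem~\ref{thm: B}.

\begin{theorem}\label{thm: algebraic}
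Let $h<2g-2$, and let $\rho\colon G\to\Sp(L,\omega)$ be a homomorphism whose image is not a finite abelian group. Then there are a $G$-equivariant linear map $\phi\colon H\to V$ and a sign $\varepsilon$ such that
\[
\omega(\phi x,\phi y)=\varepsilon\langle x,y\rangle\qquad\text{for all }x,y\in H,
\]
and $G$ acts on $\phi(H)^\perp$ through a finite abelian group. In particular $h\ge g$. If $h=g$, then $\phi(H)=L$.
\end{theorem}

\subsection{Preliminaries}\label{sec: prelim}

All curves are simple and closed. For $v\in V$ we write $\tau_v(x)=x+\omega(v,x)v$, and we use the same notation in $H$. Dehn twists are directed so that $T_c$ acts on $H$ as $\tau_{[c]}$. A \emph{chain} is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint. We use the change of coordinates principle, the braid and chain relations, and the surjectivity of $\Mod(S)\to\Sp(H)$ as in \cite{FM}. We also use two known theorems.

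\begin{theorem}\label{thm: known}
Let $Q$ be a compact connected oriented surface of genus $q\ge2$, and let $D(Q)$ be the commutator subgroup of $\Mod(Q)$.
\begin{enumerate}
\item The group $D(Q)$ is perfect. It is the normal closure in $\Mod(Q)$ of $T_cT_d^{-1}$, for any curves $c,d$ that meet once. If $q\ge3$, then $D(Q)=\Mod(Q)$.
\item The group $D(Q)$ acts trivially in every complex representation of $\Mod(Q)$ of dimension less than $2q$.
\end{enumerate}
\end{theorem}

For (1), see \cite[Theorems~2.7 and~4.2]{KM} and the account for surfaces with boundary in \cite{Korkmaz}. Part (2) is due to Franks--Handel \cite{FH} and Korkmaz \cite[Theorem~1]{Korkmaz}.

\begin{theorem}[{Putman \cite[Theorem~1.9]{Putman}; see also \cite[Theorem~2]{HM}}]\label{thm: connected}
On a closed oriented surface of genus at least $3$, any two oriented curves representing the same primitive homology class are joined, up to isotopy, by a sequence of such curves in which consecutive curves are disjoint.
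\end{theorem}

Put $k=g-1\ge4$. We build $S$ from the torus $(\RR/k\ZZ)^2$ by replacing a small disk around each point $(j-\frac12,j-\frac12)$, $1\le j\le k$, with a one-holed torus, called a \emph{handle}. For $0\le i<k$, let $\alpha_i=\{x=i\}$ and $\beta_i=\{y=i\}$. We take $\beta=\beta_0$ and write $\alpha=\alpha_0$; see Figure~\ref{fig: model}. Let $a,b\in H$ be the classes of $\alpha,\beta$, with $\langle a,b\rangle=1$, and let $H_0\subset H$ be spanned by the curves in the handles. The complement $R$ of a thin open annulus around $\beta$ has genus $k$ and two boundary components, and
\[
H=\ZZ a\oplus\ZZ b\oplus H_0,\qquad H_1(R;\ZZ)=b^\perp=\ZZ b\oplus H_0.
\]
A curve in $R$ is called \emph{nonseparating} if it does not separate $R$. Equivalently, its class is not a multiple of $b$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) rectangle (4,4);
\foreach \p in {0.5,1.5,2.5,3.5} {\filldraw[fill=gray!40] (\p,\p) circle (0.17);}
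\draw[thick] (0,0)--(0,4) node[above]{$\alpha$};
\draw[thick] (2,0)--(2,4) node[above]{$\alpha_i$};
\draw[thick] (0,0)--(4,0) node[right]{$\beta$};
\draw[thick] (0,2)--(4,2) node[right]{$\beta_i$};
\draw[dashed,thick] (0,0.13)--(0.15,0.13)--(0.15,3.85)--(1.85,3.85)--(1.85,0.13)--(4,0.13);
\end{tikzpicture}
\caption{The surface $S$, with its handles in gray. The dashed curve is $f_i(\beta)$, which is isotopic to $\beta_i$.}
\label{fig: model}
\end{figure}

We name some elements and subgroups of $G$.
\begin{itemize}
\item The preimage of $R$ in $\widetilde S$ consists of three copies of $R$. Acting on all three at once defines a homomorphism $\Mod(R)\to G$, whose image we call $P$. For a curve $c\subset R$, the image of $T_c$ is the product of the twists about the three lifts of $c$, and we still denote it by $T_c$. This includes $c=\beta$, viewed as a boundary curve of $R$.
\item The element $t_i$ is the twist about the connected preimage of $\alpha_i$. It lifts $T_{\alpha_i}^3$. We write $t=t_0$.
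\item For $0<i<k$, sliding the strip $0\le x\le i$ once around in the upward direction gives a bounding pair map $(T_\alpha T_{\alpha_i}^{-1})^{\pm1}$. Let $f_i$ be a lift of it. Then $f_i$ acts trivially on $H$, and $f_i(\beta)=\beta_i$.
\item The subgroup $K$ is the stabilizer of the integral class $b$.
\end{itemize}

\begin{lemma}\label{lem: relations}\leavevmode
\begin{enumerate}
\item The elements $\sigma$, $t_i$, $f_j$ commute pairwise, and $f_i^3\in(t\,t_i^{-1})^{\pm1}\langle\sigma\rangle$.
\item If a curve $c\subset R$ meets $\alpha_i$ once, then $(t_iT_c)^3$ acts trivially on $H$. Moreover, $(t_iT_\beta)^3\in P\langle\sigma\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These elements are represented by lifts of vertical shears, which commute with each other and are the identity on the handles. Over a fixed handle, each lift agrees with a power of $\sigma$. The commutator of two lifts is thus a deck transformation with a fixed point, so it is trivial. The formula for $f_i^3$ can be checked in $\Mod(S)$, where it is clear.

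(2) In $\Mod(S)$, put $A=T_{\alpha_i}$ and $C=T_c$. Let $\delta$ be the separating curve that bounds a regular neighborhood of $\alpha_i\cup c$. The braid relation gives $A^3C=A(AC)^2A^{-1}$, and the chain relation gives $(AC)^6=T_\delta$. Hence $(A^3C)^3=T_\delta$, which acts trivially on $H$. If $c=\beta$, then $\delta\subset R$.
\end{proof}

\begin{lemma}\label{lem: generators}
We have $K=\langle P,\sigma,f_1,\dots,f_{k-1}\rangle$ and $G=\langle K,t\rangle$.
\end{lemma}

\begin{proof}
Let $K_0=\langle P,\sigma,f_1,\dots,f_{k-1}\rangle\subset K$. A curve in the class $b$ that is disjoint from $\beta$, and not isotopic to it, cuts $R$ into two pieces of positive genus, each containing one component of $\partial R$. By change of coordinates, it equals $p(\beta_i)=pf_i(\beta)$ for some $i$ and some $p\in P$. By Theorem~\ref{thm: connected}, $K_0$ is therefore transitive on the curves in the class $b$. It also contains the stabilizer $P\langle\sigma\rangle$ of the oriented curve $\beta$, so $K_0=K$.

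For the second claim, it suffices to move any primitive $w\in b+3H$ to $b$ using $\langle K,t\rangle$. The group $K$ is transitive on the classes $a'$ with $\langle a',b\rangle=1$. So we may use $\tau_b$, and also $\tau_{a'}^3$ for every such $a'$.

Write $w=ma+nb+3w_0$ with $w_0\in H_0$, and note that $n\equiv1\pmod 3$. If $m\neq0$, a power of $\tau_b$ achieves $0<|n|\le|m|/2$. Then one of $\tau_a^{\pm3}$, which replace $m$ by $m\pm3n$, decreases $|m|$. We may thus assume $m=0$. Now $\tau_a^3w=b+3w'$, where $w'\equiv na+w_0$ is primitive in $H/\ZZ b$. Choose $a'$ with $\langle a',b\rangle=1$ and $\langle a',w'\rangle=0$, and choose $j$ so that $a''=w'+ja'$ satisfies $\langle a'',b\rangle=1$. Then
\[
\tau_{a'}^{3j}\tau_a^3w=b+3a''=\tau_{a''}^3b.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor: finite}
A homomorphism from $G$ that is trivial on $P$ has finite abelian image.
\end{corollary}

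\begin{proof}
The image is generated by the images of the commuting elements $\sigma,t_i,f_i$. The image of $t_i$ has finite order by Lemma~\ref{lem: relations}(2), and then so does that of $f_i$ by Lemma~\ref{lem: relations}(1).
\end{proof}

\subsection{Dehn twists in the cut surface}\label{sec: cut}

From now on $\rho$ is as in Theorem~\ref{thm: algebraic}, and we let $G$ act on $V$ through $\rho$. Then $\dim V\le4k-2$, and $P$ acts nontrivially by Corollary~\ref{cor: finite}. For a nonseparating curve $c\subset R$, put $N_c=T_c-1\in\End(V)$.

\begin{lemma}\label{lem: vanishing}
If two nonseparating curves $c,d\subset R$ are disjoint or equal, then $N_dN_c=0$.
\end{lemma}

\begin{proof}
Choose disjoint subsurfaces $Q_1,Q_2\subset R$ of genera $2$ and $k-2$. Let $\mathfrak a\subset\End(V\otimes\CC)$ be the span of the products $(x_1-1)(x_2-1)$ with $x_i\in D(Q_i)$. The augmentation ideal of a perfect group equals its own square, and the two groups commute, so $\mathfrak a^2=\mathfrak a$.

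A composition factor of $V\otimes\CC$ under $\Mod(Q_1)\times\Mod(Q_2)$ is a tensor product $U_1\otimes U_2$. Since $4k-2<4\cdot2(k-2)$, either $\dim U_1<4$ or $\dim U_2<2(k-2)$. By Theorem~\ref{thm: known}(2), $\mathfrak a$ kills every composition factor. So $\mathfrak a$ is nilpotent, and hence zero. Taking a pair of curves $c,c'\subset Q_1$ that meet once, and such a pair $e,e'\subset Q_2$, we obtain
\[
(T_c-T_{c'})(T_e-T_{e'})=0\quad\text{on }V.
\]

The image of $T_e-T_{e'}$ is invariant under the mapping class group of $R$ cut along $e\cup e'$, a surface of genus $k-1\ge3$. Since $T_c$ and $T_{c'}$ agree on this image, the action is trivial by Theorem~\ref{thm: known}(1). Thus $N_c(T_e-T_{e'})=0$. The two factors commute, so $T_e$ and $T_{e'}$ agree on the image of $N_c$. For the same reason as before, the mapping class group of $R$ cut along $c$ acts trivially on the image of $N_c$. This gives $N_dN_c=0$ for $d$ disjoint from $c$, and also for $d=c$, since $T_c$ comes from a boundary twist. Finally, $\Mod(R)$ is transitive on nonseparating curves.
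\end{proof}

\begin{proposition}\label{prop: transvections}
After replacing $\omega$ by $-\omega$ if necessary, there is a $P$-equivariant linear map $\phi\colon b^\perp\to L$ that preserves the forms, such that $T_c$ acts as $\tau_{\phi[c]}$ for every nonseparating curve $c\subset R$.
\end{proposition}

\begin{proof}
Let $c_1,\dots,c_{2k+1}$ be a chain with regular neighborhood $R$. Its classes form a basis of $b^\perp$. For $2\le j\le k$, let $d_j,d_j'$ be the boundary curves of a regular neighborhood of $c_1\cup\dots\cup c_{2j-1}$. Each of them meets $c_{2j}$ once. Let $\mathcal C$ be the set of all the curves $c_i,d_j,d'_j$. The twists about these curves include the standard generators of $\Mod(R)$ \cite[Section~4.4]{FM}.

\smallskip
\noindent\textbf{Step 1: Transvections up to a common factor.}
Let $c,d$ meet once. Since $N_c^2=N_d^2=0$, the braid relation reads
\[
N_c+N_cN_dN_c=N_d+N_dN_cN_d.
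\]
Let $E$ be this operator for the pair $(c_1,c_2)$. Every curve $c\in\mathcal C$ is equal to $c_1$, equal to $c_2$, or disjoint from $c_1$, so Lemma~\ref{lem: vanishing} gives $N_cE=EN_c=0$. Hence $pE=Ep=E$ for all $p\in P$, and $E^2=0$. By conjugation, every pair of curves that meet once gives the same operator $E$.

For such a pair, put $\Pi_{cd}=-N_cN_d$. Then
\[
\Pi_{cd}N_c=N_c-E,\qquad \Pi_{cd}^2=(E-N_c)N_d=\Pi_{cd}.
\]
Take one such pair in each handle, in both orders. This gives $2k$ conjugate idempotents, whose pairwise products vanish by Lemma~\ref{lem: vanishing}. As $\dim V<4k$, they have rank at most one, and so does $N_c-E$. If $N_c=E$, then all nonseparating twists act in the same way, and $P$ acts trivially by Theorem~\ref{thm: known}(1). So $N_c-E$ and $\Pi_{cd}$ have rank exactly one.

Since $T_c^{-1}=1-N_c$, the operator $N_c$ is skew-adjoint for $\omega$, and so is $N_c-E=-N_cN_dN_c$. Being integral of rank one, the latter has the form
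\[
(N_c-E)x=\lambda\,\omega(v_c,x)\,v_c,\qquad v_c\in L\text{ primitive},\quad\lambda\in\ZZ.
\]
By conjugation, $\lambda$ does not depend on $c$. We have $N_cN_d=(N_c-E)(N_d-E)$ for all $c,d$. Therefore $\omega(v_c,v_d)=0$ if $c,d$ are disjoint, while
\[
1=\operatorname{tr}\Pi_{cd}=\lambda^2\omega(v_c,v_d)^2
\]
if they meet once. In that case $\omega(v_c,v_d)=\pm1$, and $\lambda=\pm1$. Replace $\omega$ by $\lambda\omega$. Then $T_c$ acts as $(1+E)\tau_{v_c}$, where $E$ commutes with $\tau_{v_c}$ and kills $v_c$.

Define $\phi[c_i]=\pm v_{c_i}$, choosing the signs one after another along the chain so that $\phi$ preserves the forms.

\smallskip
\noindent\textbf{Step 2: The chain relations.}
The span $W\subset V$ of $v_{c_1},\dots,v_{c_{2k}}$ is nondegenerate, and $EW=0$. For $2\le j\le k$, put $w_j=\phi[d_j]=\pm\phi[d_j']\in W$, and consider the chain relation
\[
(T_{c_1}\cdots T_{c_{2j-1}})^{2j}=T_{d_j}T_{d_j'}.
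\]
Its action on homology, carried over by $\phi$, shows that $(\tau_{v_{c_1}}\cdots\tau_{v_{c_{2j-1}}})^{2j}=\tau_{w_j}^2$ on $W$. Both sides are the identity on $W^\perp$. The action of the relation on $V$ is therefore
\[
(1+E)^{n_j}\,\tau_{w_j}^2=\tau_{v_{d_j}}\tau_{v_{d_j'}},\qquad n_j=2j(2j-1)-2.
\]
Apply both sides to $x\in V$ and pair the result with $x$:
\begin{equation}\label{eq: squares}
n_j\,\omega(Ex,x)+2\,\omega(w_j,x)^2=\omega(v_{d_j},x)^2+\omega(v_{d_j'},x)^2.
\end{equation}

For $x\in L\cap W^\perp$, the cases $j=2,3$ say that $10\,\omega(Ex,x)$ and $28\,\omega(Ex,x)$ are both sums of two integer squares. The prime $7$ divides a nonzero sum of two squares to an even power, so $\omega(Ex,x)=0$. The symmetric form $\omega(Ex,y)$ thus vanishes on $W^\perp$, and it has $W$ in its kernel. Hence $E=0$.

Now \eqref{eq: squares} shows that every rational vector orthogonal to $w_j$ is orthogonal to $v_{d_j}$ and $v_{d_j'}$. So these two vectors are multiples of $w_j$. All three pair with $v_{c_{2j}}$ to $\pm1$, so they agree up to sign. We have shown that $T_c$ acts as $\tau_{\phi[c]}$ for all $c\in\mathcal C$. Since $\phi$ preserves the forms, it is $P$-equivariant. The formula for every nonseparating $c$ follows by conjugation.
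\end{proof}

\subsection{The stabilizer of the integral class}\label{sec: stabilizer}

We keep the sign of $\omega$ chosen in Proposition~\ref{prop: transvections}, and write $v_c=\phi[c]$.

\begin{lemma}\label{lem: K}
The map $\phi\colon b^\perp\to L$ is $K$-equivariant, and $t$ fixes $\phi(H_0)$ pointwise.
\end{lemma}

\begin{proof}
Suppose that the action of $\gamma\in G$ commutes with $\tau_{v_c}$. Then $\tau_{\gamma v_c}=\tau_{v_c}$, so $\gamma v_c=\pm v_c$. If in addition $\gamma^3$ fixes $v_c$, then $\gamma$ fixes $v_c$. We use this three times.

First, $\sigma$ is central of order $3$, so it fixes every $v_c$. Thus $\phi$ is $P\langle\sigma\rangle$-equivariant.

Second, let $c$ be a nonseparating curve in a handle. Then $t_iT_\beta$ commutes with $T_c$. By Lemma~\ref{lem: relations}(2), its cube lies in $P\langle\sigma\rangle$ and acts trivially on $H$, so the cube fixes $v_c$. Hence $t_iT_\beta$ fixes $v_c$. So does $T_\beta$, and therefore $t_i$ fixes $\phi(H_0)$ pointwise. By Lemma~\ref{lem: relations}(1), the same is true of $f_i^3$.

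Third, let $c\subset R$ be a nonseparating curve disjoint from $\beta_i=f_i(\beta)$. The curve $f_i^{-1}(c)$ is disjoint from $\beta$ and homologous to $c$. So $f_i^{-1}T_cf_i=T_{f_i^{-1}(c)}$ also acts as $\tau_{v_c}$, and $f_iv_c=\pm v_c$. The sign is $+$ if $c$ lies in a handle, because $f_i^3$ then fixes $v_c$. Since $f_i$ preserves $\omega$, two such curves that meet once have the same sign. Each of the two pieces of $R$ cut along $\beta_i$ is a regular neighborhood of a chain that starts in a handle, and these two chains together span $b^\perp$. Hence $f_i$ fixes $\phi(b^\perp)$ pointwise. As $f_i$ acts trivially on $H$, Lemma~\ref{lem: generators} shows that $\phi$ is $K$-equivariant.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm: algebraic}}\label{sec: finish}

It remains to define $\phi(a)$.

\begin{proof}[Proof of Theorem~\ref{thm: algebraic}]
Form the band sum of a boundary curve of $R$ with a nonseparating curve in the first handle. This gives a curve $c\subset R$ that meets $\alpha$ once, such that $[c]-b$ is a primitive element of $H_0$. Put $v=\phi[c]$, and choose $e\in\phi(H_0)$ with $\omega(v,e)=1$.

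Let $s=tT_c$. By Lemma~\ref{lem: relations}(2), $s^3$ acts trivially on $H$, and in particular lies in $K$. Lemma~\ref{lem: K} gives $s^3e=e$ and $te=e$. Now $sv=tv$ and $se=t(e+v)=e+sv$, so
\[
0=s^3e-e=s(v+sv+s^2v).
\]
With $m=\omega(v,tv)$ we have $s^2v=t(tv+mv)$, and the last equation becomes
\[
v+(1+m)\,tv+t^2v=0.
\]
Pairing with the $t$-invariant vector $e$ gives $3+m=0$. Hence $(t-1)^2v=0$, and the vector $u=\frac13(tv-v)$ satisfies
\[
tu=u,\qquad tv=v+3u,\qquad\omega(u,v)=1,\qquad\omega(u,\phi(H_0))=0.
\]
The last identity holds because $t$ fixes $\phi(H_0)$ pointwise.

The same four identities hold for $a$, $[c]$ and $H_0$ in $H=\ZZ a\oplus\ZZ[c]\oplus H_0$. So setting $\phi(a)=u$ extends $\phi$ to a map $H\to V$ that preserves the forms and commutes with $t$. Because it preserves the forms, it is $P$-equivariant by Proposition~\ref{prop: transvections}. The elements $\sigma$ and $f_i$ fix $v$ and commute with $t$, so they fix $u$. By Lemma~\ref{lem: generators}, $\phi$ is $G$-equivariant. The group $P$ acts trivially on $\phi(H)^\perp$, so $G$ acts there through a finite abelian group by Corollary~\ref{cor: finite}.

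Finally, suppose $h=g$. Then $\phi(H)$ spans $V$, so $t$ acts as $\tau_u^3$. Write $u=ru_0$ with $r\in\QQ$ and $u_0\in L$ primitive, and choose $x\in L$ with $\omega(u_0,x)=1$. Then $tx-x=3r^2u_0$ lies in $L$. Thus $3r^2\in\ZZ$, which forces $r\in\ZZ$. So $\phi(H)\subset L$, and equality holds because both lattices are unimodular.
\end{proof}

\section{Holomorphic maps from the moduli space of triple covers}\label{sec: holomorphic}

In this section we pass from representations to holomorphic maps. The form $\omega$ has its original sign again.

\subsection{Setup}\label{sec: setup}

Pulling back complex structures identifies $\mathcal T=\Teich(S)$ with the fixed locus of $\sigma$ in $\Teich(\widetilde S)$. The two orbifold structures on $R_g^{(3)}$ are $\mathcal T/\Mod(S,[\beta])$ and $\mathcal T/G$; see \cite[Section~4.1]{Zhong}. Also, $\mathcal{A}_h=\mathfrak H_h/\Sp_{2h}(\ZZ)$, where $\mathfrak H_h$ is the Siegel upper half space. For either structure, a holomorphic map of orbifolds $F\colon R_g^{(3)}\to\mathcal{A}_h$ is induced by a holomorphic map
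\[
\widetilde F\colon\mathcal T\longrightarrow\mathfrak H_h
\]
that is equivariant for some homomorphism $\rho\colon G\to\Sp_{2h}(\ZZ)$.

A point of $\mathfrak H_h$ is a complex structure $I$ on $L\otimes\RR$ for which $\omega(x,Iy)$ is symmetric and positive definite. Thus $\widetilde F$ makes $(L,\omega)$ a $G$-equivariant polarized variation of Hodge structure of weight $-1$ over $\mathcal T$. The Jacobians do the same for $(H,\langle\,,\rangle)$.

The group $\Mod(\widetilde S)$ is virtually torsion-free, and hence so is $G$. A torsion-free subgroup $G'\subset G$ of finite index acts freely on $\mathcal T$. The quotient $\mathcal T/G'$ is a finite cover of $\mathcal{M}_g$, so it is a smooth quasiprojective variety, with fundamental group $G'$. We apply the theorem of the fixed part over this variety.

\begin{theorem}[{Schmid \cite[Theorem~7.22]{Schmid}}]\label{thm: fixed part}
In a polarized variation of Hodge structure over a connected smooth quasiprojective variety, the rational monodromy invariants form a Hodge substructure of every fiber, and this Hodge structure does not depend on the fiber.
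\end{theorem}

\subsection{Rigidity of the period map}

\begin{theorem}\label{thm: holomorphic}
Let $g\ge5$ and $h<2g-2$, and let $F\colon R_g^{(3)}\to\mathcal{A}_h$ be a nonconstant holomorphic map, for either orbifold structure. Then $h\ge g$, and there is an abelian variety $A$ such that $F(X,\theta)$ is isogenous to $\Jac(X)\times A$ for all $(X,\theta)$. If $h=g$, then $F=J^{(3)}$.
\end{theorem}

\begin{proof}
If $\rho$ had finite image, we could choose $G'\subset\ker\rho$, and Theorem~\ref{thm: fixed part} would make $\widetilde F$ constant. So Theorem~\ref{thm: algebraic} applies and gives
\[
V=\phi(H\otimes\QQ)\oplus V',\qquad V'=\phi(H)^\perp.
\]
Choose $G'$ to act trivially on $V'$. For every $x\in H$, some element of $G'$ acts on $H$ as a positive power of $\tau_x$. Hence $H\otimes\QQ$ has no nonzero $G'$-invariants or coinvariants. Its $G'$-endomorphisms preserve every line, so they are scalars. It follows that
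\[
V^{G'}=V',\qquad\Hom(H,V)^{G'}=\QQ\phi.
\]

By Theorem~\ref{thm: fixed part}, $V'$ is a constant Hodge substructure of $V$. Let $A$ be the abelian variety with lattice $V'\cap L$. By the same theorem, $\QQ\phi$ is a Hodge structure of rank one and weight $0$, so it has type $(0,0)$. This means that $\phi$ is complex linear at every point of $\mathcal T$, which gives the isogeny.

If $h=g$, then $\phi(H)=L$. For $x\neq0$, both $\langle x,Ix\rangle$ and $\omega(\phi x,I\phi x)=\varepsilon\langle x,Ix\rangle$ are positive, so $\varepsilon=1$. Thus $\phi$ is an isomorphism $\Jac(X)\to F(X,\theta)$ of principally polarized abelian varieties at every point, and it is $G$-equivariant. So $F=J^{(3)}$.
\end{proof}

\subsection{A map that is not a product}

The following example completes the proof of Theorem~\ref{thm: C}. It is not needed for Theorems~\ref{thm: A} and~\ref{thm: B}.

\begin{example}\label{ex: glue}
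The lattice $H'=H+\ZZ\frac b3$ is invariant under $\Mod(S,[\beta])$. Write its elements as $xa+y\frac b3+w$ with $x,y\in\ZZ$ and $w\in H_0$. An element $\gamma$ acts on the residues of $(x,y)$ modulo $3$ by
\[
(x,y)\longmapsto(x+\chi(\gamma)y,\ y),\qquad\chi(\gamma)=\tfrac13\langle\gamma b,b\rangle\bmod3.
\]
In particular, $\chi$ is a homomorphism to $\ZZ/3\ZZ$.

Let $\Lambda=\ZZ\ell_1\oplus\ZZ\ell_2$, with the alternating form given by $\langle\ell_1,\ell_2\rangle=-\frac13$. The formulas $z\ell_1=-2\ell_1-3\ell_2$ and $z\ell_2=\ell_1+\ell_2$ define a symplectic automorphism $z$ of order $3$. It acts on coordinates modulo $3$ by $(x',y')\mapsto(x'+y',y')$. Put
\[
L=\bigl\{\,(xa+y\tfrac b3+w,\ x'\ell_1+y'\ell_2)\in H'\oplus\Lambda\ :\ x\equiv x',\ y\equiv y'\pmod3\,\bigr\}.
\]
The sum of the two forms is integral on $L$. It is unimodular, since it has determinant $3^{-4}$ on $H'\oplus\Lambda$ and $L$ has index $9$. The action $\gamma\mapsto\gamma\oplus z^{\chi(\gamma)}$ preserves $L$.

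Since $z$ has finite order, it preserves a complex structure on $\Lambda\otimes\RR$ that is polarized by the form. Adding it to the complex structure of $\Jac(X)$ defines an equivariant holomorphic map $\mathcal T\to\mathfrak H_{g+1}$. We obtain a nonconstant holomorphic map $F\colon R_g^{(3)}\to\mathcal{A}_{g+1}$, for both orbifold structures.

For very general $X$ the Jacobian is simple. Then $F(X,\theta)$ has exactly one abelian subvariety of dimension $g$, and its lattice is
\[
L\cap(H\otimes\QQ)=3\ZZ a\oplus\ZZ b\oplus H_0.
\]
This lattice is not unimodular. Hence $F(X,\theta)$ is not the product of $\Jac(X)$ and an elliptic curve as a principally polarized abelian variety.
\end{example}

\end{document}
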